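\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\Ga{{\it \Gamma}}
\def\ZZ{\mathbb Z} \def\FF{\mathbb F}
\def\Aut{{\sf Aut}}
\def\A{{\sf A}} \def\Sy{{\sf S}} \def\M{{\sf M}}
\def\GL{{\sf GL}} \def\SL{{\sf SL}} \def\PGL{{\sf PGL}} \def\PSL{{\sf PSL}} \def\AGL{{\sf AGL}}
\def\Sp{{\sf Sp}} \def\PSp{{\sf PSp}} \def\SU{{\sf SU}} \def\PSU{{\sf PSU}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Prime-valent Cayley graphs on simple groups]
{A direct proof of the normality theorem for prime-valent Cayley graphs on simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C25, 20B25}

\begin{abstract}
In 2020, Yin, Feng, Zhou and Chen proved that a connected arc-transitive Cayley graph of a nonabelian simple group, with prime valency at least $11$ and solvable vertex stabilizer, is normal apart from three small cases and one family of alternating groups. Their proof goes through the classification of factorizations of almost simple groups with a solvable factor, and uses a computer. In this paper we prove the same theorem with no classification of factorizations and no computer. A congruence reduces the problem to a quasisimple group, and a count of eigenvalues then reduces the groups of Lie type to known minimal permutation degrees and a classical theorem on transvections.
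\end{abstract}

\maketitle

\noindent{\footnotesize {\sc Keywords.} Cayley graph, simple group, arc-transitive graph, minimal degree.}

\section{Introduction}

All groups and graphs below are finite, and graphs are simple and undirected. For a graph $\Ga$ we write $V(\Ga)$ for the vertex set, $\Aut(\Ga)$ for the automorphism group and $\Ga(v)$ for the set of neighbours of a vertex $v$. Let $X\leq \Aut(\Ga)$. We call $X$ {\it semiregular} if all its vertex stabilizers $X_v$ are trivial, and {\it regular} if it is also transitive on $V(\Ga)$. The graph is {\it $X$-arc-transitive} if $X$ is transitive on ordered pairs of adjacent vertices, and {\it arc-transitive} if this holds for $X=\Aut(\Ga)$. If $G\leq\Aut(\Ga)$ is regular, then $\Ga$ is a {\it Cayley graph} of $G$, called {\it normal} when $G\unlhd\Aut(\Ga)$.

Fang, Ma and Wang~\cite{FMW} showed that, for a fixed prime valency, only finitely many connected arc-transitive Cayley graphs of nonabelian simple groups are non-normal, and they asked for the exceptions. For valencies $3$, $5$ and $7$ see \cite{XFWX}, \cite{DFZ} and \cite{PYL}. For larger primes and solvable stabilizers, Yin, Feng, Zhou and Chen obtained the following result.

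\begin{theorem}[{\cite[Theorem 1.3]{YFZC}}]\label{th1}
Suppose that $\Ga$ is a connected arc-transitive Cayley graph of a nonabelian simple group $G$, that its valency is a prime $p\geq 11$, and that the vertex stabilizers of $\Aut(\Ga)$ are solvable. If $G$ is not normal in $\Aut(\Ga)$, then there is a group $T$ with $G<T\unlhd \Aut(\Ga)$ for which $\Ga$ is $T$-arc-transitive and $(G,T,p)$ is
\[(\A_5,\PSL(2,11),11),\quad (\A_5,\PSL(2,29),29),\quad (\M_{22},\M_{23},23)\quad\mbox{or}\quad (\A_{n-1},\A_n,p).\]
In the last case $n=pk\ell$, where $k\mid\ell$, $\ell\mid (p-1)$ and $k\equiv\ell\pmod 2$.
\end{theorem}

Examples for the first three triples, and for the fourth with $n=p$, are constructed in \cite[Theorem 1.4]{YFZC}. We do not repeat those constructions.

The proof in \cite{YFZC} first assumes that the solvable radical is trivial and shows that the socle is simple. It then examines the tables of Li and Xia~\cite{LX} row by row, partly with {\sc Magma}. Finally it restores the radical, using normal quotient graphs and modular representations of alternating groups. The memoir \cite{LX} rests in turn on the classification of maximal factorizations by Liebeck, Praeger and Saxl~\cite{LPS}, and so does the list of factorizations with a metacyclic factor in \cite{LPX}. The later work on prime valency in \cite{DLY,LL,LW} also relies on classifications of factorizations.

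In this paper we prove Theorem~\ref{th1} without any such classification. There are two main simplifications. First, the only divisors of $(p-1)^2$ congruent to $1$ modulo $p$ are $1$ and $(p-1)^2$. This fact shows directly that the elements of order $p$ in the vertex stabilizers generate a quasisimple group, so neither the socle nor the radical has to be analysed. Second, in a group of Lie type in characteristic different from $p$, the order of the stabilizer is controlled by the eigenvalues of one element of order $p$. An automorphism reversing an arc halves the resulting bound on $\ell$ whenever the characteristic divides $k$, and this removes the need to compute in small groups.

We still use the classification of finite simple groups, together with standard data on these groups, chiefly their minimal permutation degrees. Our reduction is closest to that of Li and Lu~\cite[Theorem~1]{LL}. For arbitrary stabilizers they find a perfect normal subgroup which is simple modulo a radical of order prime to $p$, by an argument that depends on the classification. The sign argument for $k\equiv \ell\pmod 2$, the use of the double cover of $\A_n$, the exclusion of a complete graph, and the idea of looking at the power of the characteristic in $|T:G|$ come from \cite{YFZC}.

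Section~\ref{prelim} states the known results that we need, and Section~\ref{proofth1} contains the proof.

\section{Preliminary}\label{prelim}

For a prime $r$, let $n_r$ be the largest power of $r$ dividing the integer $n$. For a nonabelian simple group $T$, let $\mu(T)$ be the least index of a proper subgroup.

We begin with the vertex stabilizer. Its structure is a known consequence of a theorem of Weiss; see \cite{GHX} and \cite[Proposition 2.7]{YFZC}. We recall the deduction because part (2) will be needed.

\begin{proposition}\label{stab}
Let $\Ga$ be a connected $X$-arc-transitive graph of prime valency $p\geq5$ with $H=X_v$ solvable. Let $K$ be the kernel of $H$ on $\Ga(v)$, and let $g\in X$ interchange $v$ with a neighbour $u$. Then $|H|=pk\ell$ with $k\mid \ell\mid (p-1)$, and the following hold.
\begin{itemize}
\item[\rm (1)] $K\cong\ZZ_k$ is central in $H$, and $H$ has a normal subgroup $P\cong \ZZ_p$ on which it induces a cyclic group of automorphisms of order $\ell$.
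\item[\rm (2)] $K^g$ lies in $H$ and acts faithfully on $P$.
\end{itemize}
\end{proposition}

\begin{proof}
Being solvable and transitive of degree $p$, the group $H/K$ is $\ZZ_p:\ZZ_\ell\leq\AGL(1,p)$ for some $\ell$. So $L=X_{uv}$ satisfies $L/K\cong L/K^g\cong\ZZ_\ell$. Weiss~\cite{Weiss} proved that, under our hypotheses, only the identity fixes $\Ga(u)\cup\Ga(v)$ pointwise; that is, $K\cap K^g=1$. Hence $L$ is abelian and $K^g$ embeds in $L/K$, so $K\cong\ZZ_k$ with $k\mid\ell$. A Sylow $p$-subgroup $P$ of $H$ has order $p>k$ and therefore centralizes $K$. Thus $P$ is characteristic in $PK\unlhd H$, and $K$ is central in $H=PL$. Finally, $L/K$ acts faithfully on $P$, and hence so does $K^g$.
\end{proof}

The next statement is what Bochert's argument proves (compare \cite[Theorem 3.3B]{DM}).

\begin{proposition}\label{bochert}
If $X\leq\A_m$ contains no $3$-cycle, then $|\A_m:X|\geq \lceil m/2\rceil!/2$.
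\end{proposition}

\begin{proof}
Let $\Delta$ be a smallest set of points whose pointwise stabilizer in $X$ is trivial. Suppose $|\Delta|>m/2$. Then some $a\in X\setminus\{1\}$ moves only points of $\Delta$; say it moves $\alpha$. Also some $b\in X\setminus\{1\}$ fixes $\Delta\setminus\{\alpha\}$ pointwise. The supports of $a$ and $b$ meet exactly in $\alpha$, so $[a,b]$ is a $3$-cycle, a contradiction. Thus $|\Delta|\leq m/2$, and $X$ meets the alternating group on the complement of $\Delta$ trivially.
\end{proof}

We count the Tits group ${}^2{\sf F}_4(2)'$ as sporadic. The following facts can be read from \cite{Atlas} and \cite[Chapter 5]{Wilson}.

\begin{proposition}\label{spor}
Let $T$ be sporadic and let $p\geq 11$ be a prime dividing $|T|$. If $\mu(T)<p^3$, then $T$ is a Mathieu group or one of the following.
\[\begin{array}{c|cccccccccc}
T&{\sf HS}&{\sf J}_1&{\sf McL}&{\sf Co}_3&{}^2{\sf F}_4(2)'&{\sf Suz}&{\sf He}&{\sf Co}_2&{\sf Ru}&{\sf J}_3\\ \hline
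\mu(T)&100&266&275&276&1600&1782&2058&2300&4060&6156
\end{array}\]
In all these groups $p\leq 29$, and the only element orders that are proper multiples of $p$ are $22$ in ${\sf Co}_3$ and $26$ in ${\sf Ru}$. A proper subgroup of a Mathieu group with index dividing $55$ or $253$ is $\M_{22}<\M_{23}$ or has order $144$, $720$ or $40320$.
\end{proposition}

Now let $T$ be a simple group of Lie type over $\FF_q$ in characteristic $r$, whose order has a prime divisor at least $11$. We regard $T$ as a subgroup of $\PGL(V)$, where $V=\FF_Q^d$ and $Q$ is a power of $r$, as follows (see \cite[Section 5.4]{KL}). For a classical group, $V$ is the natural module, with $d\geq 2,3,4,7$ in the linear, unitary, symplectic and orthogonal cases respectively. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise. We also use ${}^2{\sf B}_2(q)<\Sp(4,q)$, and ${\sf G}_2(q)<\Sp(6,q)$ or $\Omega(7,q)$ according as $q$ is even or odd. For the remaining groups, $V$ is a module of least dimension, and $d$ is bounded in Table~\ref{tab}.

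\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
T&{}^2{\sf G}_2\ (q\geq27)&{}^3{\sf D}_4&{}^2{\sf F}_4\ (q\geq 8)&{\sf F}_4,\ {\sf E}_6,\ {}^2{\sf E}_6&{\sf E}_7,\ {\sf E}_8\\ \hline
d\leq&7&8&26&27&248\\
\mbox{prime divisors of }|T|<&q^2&q^4&q^4&q^7&q^9\\
\mu(T)>&q^3&q^9&q^{10}&q^{15}&q^{26}
\end{array}\]
\caption{The remaining exceptional groups.}\label{tab}
\end{table}

The bounds on prime divisors follow by factoring $|T|$ into cyclotomic polynomials in $q$. The values of $\mu(T)$, due to Cooperstein, Mazurov, Vasil'ev and others, are collected in \cite[Table 4]{GMPS}. They give the last row of Table~\ref{tab} and the following proposition, whose part (3) is immediate from the three rows.

\begin{proposition}\label{degree}
Let $T$, $q$, $Q$ and $d$ be as above.
\begin{itemize}
\item[\rm (1)] $\mu(T)>q^3$ unless $T$ is $\PSL(2,q)$, $\PSL(3,q)$ or ${}^2{\sf B}_2(q)$.
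\item[\rm (2)] If $T$ is classical, ${}^2{\sf B}_2(q)$ or ${\sf G}_2(q)$, then $\mu(T)>Q^{d-2}$. If moreover $(d,Q)=(6,3)$, then $\mu(T)=364$.
\item[\rm (3)] If $T$ is in Table~{\rm\ref{tab}}, then $\mu(T)>pd^2/3$ for every prime $p$ dividing $|T|$.
\end{itemize}
\end{proposition}

Finally, we need three classical results on subgroups. Part (1) is Tits' lemma \cite[(1.6)]{Seitz}, part (2) is due to Dickson \cite[II.8.27]{Huppert}, and part (3) to Wagner~\cite{Wagner} and Zalesskii and Serezhkin~\cite{ZS} (see also \cite[Theorem 1.4]{Eberhard}).

\begin{proposition}\label{subgroups}
\begin{itemize}
\item[\rm (1)] In a simple group of Lie type in characteristic $r$, a proper subgroup of index prime to $r$ lies in a proper parabolic subgroup.
\item[\rm (2)] A nonabelian simple subgroup of $\PSL(2,q)$ is isomorphic to $\A_5$ or to $\PSL(2,q_0)$ with $\FF_{q_0}\subseteq\FF_q$.
\item[\rm (3)] For $q$ odd and $d\geq3$, an irreducible subgroup of $\SL(d,q)$ generated by transvections is isomorphic to $\SL(d,q_0)$, $\SU(d,q_0^{1/2})$ or $\Sp(d,q_0)$ with $\FF_{q_0}\subseteq\FF_q$.
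\end{itemize}
\end{proposition}

\section{Proof of Theorem~\ref{th1}}\label{proofth1}

We fix the following setting.

\medskip
\noindent{\bf Assumption:} $\Ga$, $G$ and $p$ satisfy the hypotheses of Theorem~\ref{th1}, and $G$ is not normal in $A=\Aut(\Ga)$.
\medskip

By Proposition~\ref{stab}, each stabilizer $A_w$ has a unique subgroup $P_w$ of order $p$, and $P_w$ is transitive on $\Ga(w)$. Put
\[M=\langle P_w\mid w\in V(\Ga)\rangle\unlhd A.\]
The ends of a walk of even length lie in one $M$-orbit. As $G$ has no subgroup of index $2$, the graph is not bipartite. So $M$ is vertex-transitive, and hence arc-transitive. Since $A/M$ is a quotient of the solvable group $A_v$, we have $G\leq M$. From now on, $H$, $K$, $P$, $g$, $k$ and $\ell$ are as in Proposition~\ref{stab} with $X=M$. Then $M=GH$ and $G\cap H=1$, and $PK$ is cyclic of order $pk$.

\begin{lemma}\label{reduction}
The group $M$ is perfect, and $k\equiv\ell\pmod2$. Every maximal normal subgroup $N$ of $M$ is central, has order prime to $p$, and meets $G$ and $H$ trivially.
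\end{lemma}

\begin{proof}
We first recall why $N$ is semiregular (compare \cite[Theorem 9]{Lorimer}). Each $N_w$ is transitive or trivial on $\Ga(w)$. If some $N_w$ were transitive, then $N$ would contain $P_w$ and all its conjugates, giving $N=M$. So each $N_w$ fixes $\Ga(w)$ pointwise, and $N_w=1$ by connectivity. In particular $N\cap H=1$.

If $G\leq N$, then $G=N$ and $M/G\cong H$. Then $G$ is the last term of the derived series of $M$, and $G\unlhd A$, contrary to the Assumption. Hence $G\cap N=1$. Since $G\leq M'$, no maximal normal subgroup contains $M'$, and so $M$ is perfect.

Now $H$ acts regularly on the cosets of $G$ in $M$, so an element of $H$ of order $\ell$ has $pk$ cycles of length $\ell$ on them. This permutation is even because $M$ is perfect. Thus $k$ is even if $\ell$ is even, and the converse holds as $k\mid\ell$.

Next, $|N|=|NG:G|$ divides $|M:G|=pk\ell$, which divides $p(p-1)^2$. Observe that
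\begin{equation}\label{divisor}
\mbox{if $e\mid(p-1)^2$ and $e\equiv1\pmod p$, then $e=1$ or $e=(p-1)^2$.}
\end{equation}
Indeed, the complementary divisor is also $1$ modulo $p$, and the two cannot both exceed $p$.

Suppose $p\mid |N|$. By Sylow's theorem and \eqref{divisor}, a Sylow $p$-subgroup of $N$ is normal or self-normalizing in $N$. In the second case $N$ has a normal $p$-complement, by Burnside's transfer theorem. In either case $M$ has normal subgroups $N_0<N_1\leq N$ with $|N_1:N_0|=p$. The vertex stabilizers of $N_1G$ have order $|N_1|$, so they contain the groups $P_w$, and $N_1G=M$. As $G$ must centralize $N_1/N_0$, we get $M/N_0\cong\ZZ_p\times G$, which is not perfect. Therefore $|N|$ divides $(p-1)^2$.

Counting the orbits of $P$ on $N$ gives $|N|\equiv|C_N(P)|\pmod p$, so \eqref{divisor} applies to $e=|N:C_N(P)|$. If $e=(p-1)^2$, then $k=p-1$ and $|M:NG|=p$. The simple group $M/N$, which contains a copy of $H$, then embeds in $\Sy_p$. But $\Sy_p$ has no element of order $pk$. So $e=1$, and $N$ is centralized by the conjugates of $P$, which generate $M$.
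\end{proof}

Fix such an $N$. Let $T$ be the nonabelian simple group $M/N$, identify $G$ and $H$ with their images in $T$, and put $n=|T:G|=pk\ell/|N|$. Then
\begin{equation}\label{index}
T=GH,\qquad p\mid n\mid pk\ell,\qquad \mu(T)\leq n\leq p(p-1)^2.
\end{equation}
Also $N$ is a quotient of the Schur multiplier of $T$. We shall use that the multiplier is trivial for $\M_{23}$, and has order $2$ for $\A_m$ with $m\geq 8$ and for $\PSL(2,p)$; see \cite[Section 5.1]{KL}.

\begin{lemma}\label{altspor}
If $T$ is alternating or sporadic, then $N=1$, and either $(G,T)=(\A_{n-1},\A_n)$ or $(G,T,p)=(\M_{22},\M_{23},23)$.
\end{lemma}

\begin{proof}
Let $T=\A_m$, so that $m\geq p$. If $m\geq13$, then $n\leq m(m-1)^2<\lceil m/2\rceil!/2$. If $m\leq12$, then $p=11$ and $C_T(P)=P$, so $k=1$ and $n\leq110<6!/2$. By Proposition~\ref{bochert}, $G$ contains a $3$-cycle. Being simple, $G$ is generated by $3$-cycles, and is therefore the alternating group on $m-t$ of the points, for some $t\geq1$. Now $T=GH$ says that $H$ is $t$-transitive. If $t\geq2$, then its normal subgroup $P$ is transitive. This gives $m=p$, $k=1$ and $\ell=p-1$, against $k\equiv \ell\pmod 2$. So $t=1$ and $m=n$. The double transpositions of $G$ lift to involutions in $M$, whereas their lifts to $2.\A_n$ have order $4$. Hence $N=1$.

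Let $T$ be sporadic. By \eqref{index} it is one of the groups in Proposition~\ref{spor}. If $k>1$, then either $T={\sf Co}_3$ and $n\leq22\cdot10$, or $T={\sf Ru}$ and $n\leq 26\cdot12$. Both contradict $n\geq\mu(T)$. So $k=1$ and $\ell$ is odd. For $p=11,13,17,19,23,29$, it follows that $n$ divides $55,39,17,171,253,203$ respectively. This excludes ${\sf HS}$, where $p=11$, and all groups with $\mu(T)>253$. So $T$ is a Mathieu group and $p$ is $11$ or $23$. There is no simple group of order $144$, $720$ or $40320$. Hence $(G,T,p)=(\M_{22},\M_{23},23)$, and $N=1$.
\end{proof}

In the remaining lemmas, $T\leq\PGL(V)$ is of Lie type, with $q$, $r$, $Q$ and $d$ as in Section~\ref{prelim}.

\begin{lemma}\label{rpart}
We have $r\mid n$. If $T=\PSL(d,q)$ with $q$ odd and $d\geq3$, then $n_r\geq q^{d/2}$.
\end{lemma}

\begin{proof}
If $G$ lies in a proper parabolic subgroup with unipotent radical $U$, then $G\cap U=1$ by simplicity, and $|U|$ divides $n$. With Proposition~\ref{subgroups}(1), this gives $r\mid n$.

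Let $T=\PSL(d,q)$ be as stated. If $G$ is reducible, the same remark gives $n_r\geq q^{d-1}$. If $G$ contains no image of a transvection, then the group of order $q^{d-1}$ formed by the transvections with a given axis is semiregular on the cosets of $G$, and again $n_r\geq q^{d-1}$. Otherwise $G$, being simple, is the image of a proper irreducible subgroup of $\SL(d,q)$ generated by transvections. By Proposition~\ref{subgroups}(3), either $|G|_r\leq q^{d(d-1)/4}$, or $d\geq4$ and $|G|_r\leq q^{d^2/4}$. Since $|T|_r=q^{d(d-1)/2}$, the bound follows.
\end{proof}

The next lemma is the eigenvalue count described in the introduction.

\begin{lemma}\label{eigen}
Suppose $r\neq p$. Then there is a positive integer $j$ with $r\mid\ell\mid j$ and $p\mid (Q^j-1)$ such that one of the following holds.
\begin{itemize}
\item[\rm (a)] $r\mid k$, $j\leq d/2$ and $n\leq pj^2$.
\item[\rm (b)] $r\nmid k$, $r$ is odd, $j\leq d$ and $n\leq pj^2/3$. Moreover, $j$ is even if $V$ is symplectic or orthogonal, and $p\mid((-q)^j-1)$ if $V$ is unitary.
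\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{rpart} and \eqref{index}, $r$ divides $\ell$. In particular $H$ acts nontrivially on $P$.

We first lift $P$ to $\GL(V)$. Let $\widetilde H$ be the preimage of $H$. The preimage of $P$ is abelian, and the $p'$-group $H/P$ acts on its Sylow $p$-subgroup $S$, fixing exactly the scalars in $S$. By coprime action, $[S,\widetilde H]=\langle x\rangle$ has order $p$ and maps onto $P$. It is normal in $\widetilde H$. As a product of commutators, $x$ preserves the form on $V$, if there is one.

Let $W$ be an $\widetilde H$-invariant subspace on which $x$ is nontrivial, and let $\Lambda$ be the set of eigenvalues other than $1$ of $x$ on $W$, taken in $\overline{\FF}_Q$. The group $\FF_p^*$ permutes the primitive $p$th roots of unity regularly, by exponentiation. So the stabilizer $J$ of $\Lambda$ has order $j\leq|\Lambda|\leq\dim W$. Since $W$ is defined over $\FF_Q$, we have $Q\in J$. Since $W$ is $\widetilde H$-invariant, $J$ contains the subgroup of order $\ell$ induced on $\langle x\rangle$. Thus $p\mid(Q^j-1)$ and $\ell\mid j$. It remains to choose $W$.

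Suppose $r\nmid k$. Then $r$ is odd because $k\equiv\ell\pmod 2$, so $k\leq\ell/3$. Take $W=V$. Invariance of the form gives $-1\in J$ if $V$ is symplectic or orthogonal, and $-q\in J$ if $V$ is unitary. This proves (b).

Suppose $r\mid k$. An element of order $r$ in $K$ has a unique lift $z\in\widetilde H$ of order $r$, and $z$ is central in $\widetilde H$ by uniqueness. So $W_0=V(z-1)^{r-1}$ is $\widetilde H$-invariant. Its dimension $b$ is the number of Jordan blocks of $z$ of size $r$, whence $b\leq d/2$. If $x$ is nontrivial on $W_0$, take $W=W_0$.

Otherwise $W_0\leq C_V(x)$. As $z$ preserves both summands of $V=[V,x]\oplus C_V(x)$, it has $b$ blocks of size $r$ on $C_V(x)$. By Proposition~\ref{stab}(2), a conjugate $z'$ of $z$ normalizes $\langle x\rangle$ and acts nontrivially on it. So $z'$ permutes the eigenspaces of $x$ for the eigenvalues other than $1$ in cycles of length $r$. Hence all Jordan blocks of $z'$ on $[V,x]$ have size $r$, and there are at most $b$ of them. Therefore
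\[\dim[V,x]\leq rb\leq\dim C_V(x),\]
and $W=[V,x]$ has dimension at most $d/2$. This proves (a).
\end{proof}

\begin{lemma}\label{char}
We have $r=p$.
\end{lemma}

\begin{proof}
Suppose not, and take $j$ from Lemma~\ref{eigen}. Both (a) and (b) give $n\leq pd^2/3$. By Proposition~\ref{degree}, $T$ is not in Table~\ref{tab}, and so $n>Q^{d-2}$. We shall use the following remark. Let $c\geq 2$, and suppose that $p\mid(c^r-1)$, or that $r$ is odd and $p\mid(c^r+1)$. Splitting off the factor $c-1$ or $c+1$ shows that $p<2c^{r-1}$.

\medskip
\noindent{\bf Case 1}: (a) holds, or (b) holds and $V$ is symplectic or orthogonal.

Put $i=j$ under (a) and $i=j/2$ under (b). Then $r\mid i$, $2i\leq d$ and $n\leq4pi^2/3$. The remark applies with $c=Q^{i/r}$, so $p<2Q^{i-i/r}$. Since $n>Q^{2i-2}$, we obtain
\[Q^{\,i+i/r-2}<8i^2/3.\]
The left side is at least $3^{i-1}$ if $r$ is odd, and at least $2^{3i/2-2}$, with $i$ even, if $r=2$. Hence $i\leq4$, and $(i,Q)$ is $(2,2)$, $(2,4)$, $(2,8)$, $(4,2)$ or $(3,3)$. For the first four pairs, (a) holds and $p$ divides $Q^i-1\in\{3,15,63\}$, contrary to $p\geq11$. For the last, $p=13$ and $3^{d-2}<n\leq156$. Then $d=6$ and $\mu(T)=364>n$, a contradiction.

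\medskip
\noindent{\bf Case 2}: (b) holds and $T=\PSU(d,q)$.

The remark with $c=q^{j/r}$ gives $p<2q^{j-1}$. From $q^{2j-4}<n\leq pj^2/3$ we get $r^{j-3}<2j^2/3$. As $r$ is an odd prime dividing $j$, this forces $j=3$. Then $p\mid (q^3+1)$, so $p<q^2$ and $n\leq3p<q^3$. This contradicts Proposition~\ref{degree}(1).

\medskip
\noindent{\bf Case 3}: (b) holds and $T=\PSL(d,q)$.

Here $d\geq r\geq3$ and $n_r\leq\ell\leq d<q^{d/2}$, contrary to Lemma~\ref{rpart}.
\end{proof}

\begin{lemma}\label{psl2}
We have $N=1$, $G=\A_5$ and $T=\PSL(2,p)$ with $p=11$ or $29$.
\end{lemma}

\begin{proof}
By Lemma~\ref{char} and \eqref{index}, $n<q^3$ and $n_r=p$. Proposition~\ref{degree}(1) and Lemma~\ref{rpart} leave only $T=\PSL(2,q)$. A proper subgroup $\PSL(2,q_0)$ over a subfield has index greater than $(q/q_0)^3\geq p^3$. So $G=\A_5$ by Proposition~\ref{subgroups}(2), and $q=n_p=p$. As $\SL(2,p)$ has only one involution, it does not contain $\A_5$, and thus $N=1$.

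Now $|H|=p(p^2-1)/120$ divides $|N_T(P)|=p(p-1)/2$. Hence $(p+1)\mid60$, and $p$ is $11$, $19$, $29$ or $59$. If $p=59$, then $\Ga$ is the complete graph on $60$ vertices and $A_v$ is not solvable. If $p=19$, then $3$ divides $|H|=57$. The Sylow $3$-subgroups of $\PSL(2,19)$ are cyclic, so its subgroups of order $3$ are all conjugate. Those in $G$ therefore fix a vertex, contrary to the regularity of $G$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{th1}:} By the classification of finite simple groups, Lemma~\ref{altspor} or Lemma~\ref{psl2} applies. In both cases $N=1$, so $T=M$ is an arc-transitive normal subgroup of $\Aut(\Ga)$ properly containing $G$, and $(G,T,p)$ is one of the four listed triples. For $(G,T)=(\A_{n-1},\A_n)$ we have $n=pk\ell$, where $k\mid\ell\mid(p-1)$ by Proposition~\ref{stab} and $k\equiv\ell\pmod2$ by Lemma~\ref{reduction}. \qed

\end{document}
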